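\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\title[Lower Bounds for the Rudvalis Shuffles]
{A Short Proof of Wilson's Lower Bounds for the Rudvalis Shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a single short proof of Wilson's $n^3\log n$ lower bounds, with his
constants, for the mixing times of the Rudvalis shuffle, the shift-or-swap
shuffle, and the symmetrized Rudvalis shuffle.  No eigenvalue and no
multi-step transition probability is computed.  Instead we space the positions
of the deck around a circle so that every card moves without drift, and each
constant is read off from the variance of one step.
\end{abstract}
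\maketitle

\section{Introduction}

\citet{wilson:rudvalis} proved that three shuffles, each of which does little
more than rotate the deck, need order $n^3\log n$ steps to mix $n$ cards.  The
purpose of this note is to prove his theorem more simply.

Write $X_t$ for the deck after $t$ steps from a fixed initial order, and $\mu$
for the uniform distribution on decks.  We want to bound from below the total
variation distance
$$ d(t)=\max_A \left|\Pr[X_t\in A]-\mu(A)\right|. $$
Relabeling the cards shows that $d(t)$ does not depend on the initial order.

In each of the three shuffles, a step is a move chosen uniformly from a short
list.  The \emph{Rudvalis shuffle} inserts the top card in one of the two
lowest positions.  The \emph{shift-or-swap shuffle} either sends the top card
to the bottom or transposes the top two cards.  The \emph{symmetrized Rudvalis
shuffle} has these last two moves and two more, namely bringing the bottom
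card to the top and leaving the deck alone.  For upper bounds of order
$n^3\log n$ see \citet{hildebrand} and \citet{dsc:comparison,dsc:survey}.

Wilson's proof applies the second moment method of \citet{wilson:lozenge} to
an exact eigenvector of a lifted chain.  Most of the labor lies in finding the
eigenvalue, by Newton's method on a complex polynomial of degree $n$ for the
first two shuffles, and from a trigonometric equation for the third.
\citet{jonasson:overhand} gave a simpler proof for the Rudvalis shuffle.  He
extended the method to approximate eigenvectors (see also
\citealp{nam-nestoridi}), computed the $n$-step transition probabilities of a
card, and showed that a cosine is nearly an eigenvector for them.  This relies
on $n$ steps making exactly one rotation, which is not so for the two
variants.  The Rudvalis bound is also recovered, by means of complex
eigenvalues, in \citet{jonasson:biased} and in \citet{jiang}, where cutoff is
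established for that shuffle.  For the two variants we know of no earlier
proof other than Wilson's.

Our argument runs as follows.  Each card carries a unit complex number,
initially $1$, and the modulus of the sum of these numbers can be read from
the deck.  A card's number changes only when the card is at the top or the
bottom, and then it turns through a small angle of mean zero.  So in
expectation it shrinks, but only during these visits.  An explicit weight
close to $1$ spreads the shrinking evenly over time.  The weighted sum then
decays geometrically from about $n$, up to noise of size $\sqrt n$, and the
deck cannot be mixed while the sum is well above the noise.

Counting rotations, discarding the phase of the sum, and controlling the noise
through one-step increments are Wilson's ideas.  That an approximate
eigenvector is enough is Jonasson's.  Drift-free coordinates and small
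corrections to a test function are standard tools in averaging and
homogenization, as in \citet{psv}.  What we add is the observation that for
these shuffles both tools have closed forms, which leave only a few lines of
arithmetic for each shuffle.  The proof uses no result from the papers above.

\begin{theorem}\label{thm:main}
Let $\kappa$ be $1/(8\pi^2)$ for the Rudvalis shuffle, $1/(2\pi^2)$ for the
shift-or-swap shuffle, and $1/\pi^2$ for the symmetrized Rudvalis shuffle.
There is a constant $K$ such that for all large $n$ and all $b\geq0$,
$$ d(t)\geq 1-Ke^{-b}\qquad\text{whenever}\qquad
   t\leq \kappa n^3(\log n-b). $$
In particular, for fixed $\eps>0$, the distance is still at least $1-\eps$
after $(1-o(1))\kappa n^3\log n$ steps.
\end{theorem}

The last assertion is Theorem~1 of \citet{wilson:rudvalis}.

\section{Lifting the Shuffles to a Circle}\label{sec:lift}

Label both the cards and the positions by $1,\dots,n$, with position $1$ on
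top, and let $X_t(c)$ be the position of card $c$.  We call positions $1$ and
$n$ the \emph{ends}, and the others \emph{inner}.

We use Wilson's names for the moves.  \emph{Shift-left} takes position $x$ to
$x-1$ and \emph{shift-right} takes it to $x+1$, cyclically; \emph{swap}
exchanges the two ends; and \emph{hold} does nothing.  The Rudvalis shuffle
chooses between shift-left and \emph{swap \& shift-left} (in that order).  In
the two variants we may replace the transposition of the top two cards by
swap.  Indeed, this amounts to renumbering the positions cyclically, which
changes neither the shifts nor $d(t)$.

Let the integer $Y_t$ be the number of left shifts minus the number of right
shifts in the first $t$ steps, where swap \& shift-left counts as a left
shift.  On a circle of circumference $\ell$, put position $x$ at the point
$$ \phi(x)=x\quad(x<n),\qquad\qquad \phi(n)=a. $$
The real numbers $\ell$ and $a$ will be chosen to suit the shuffle.  Define
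$$ u_t(c)=\exp\Bigl(\frac{2\pi i}{\ell}
      \bigl[\phi(X_t(c))-\phi(c)+Y_t\bigr]\Bigr),
   \qquad\qquad S_t=\sum_{c=1}^n u_t(c). $$
Since $Y_t$ contributes the same phase to every term, $|S_t|=f(X_t)$ for a
function $f$ of the deck alone.  If the deck starts in order, then $S_0=n$.

When a move takes card $c$ from $x$ to $x'$, it multiplies $u_t(c)$ by
$e^{2\pi i\xi/\ell}$, where
\begin{equation}\label{eq:xi}
 \xi\equiv\phi(x')-\phi(x)+(Y_{t+1}-Y_t)\pmod{\ell}
\end{equation}
depends only on $x$ and the move.  A card at an inner position either stays
put or moves with the shift, so we may take $\xi=0$ for it.  The one possible
exception is a shift-right from $n-1$ to $n$, and there too $\xi=0$ if
$a\equiv n\pmod\ell$.

\section{A Common Lower Bound}

The first hypothesis below says that the cards have no drift on the circle.
The second supplies the weight.  All $O(\cdot)$ bounds are deterministic, and
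uniform in the time, the card, and the state.

\begin{lemma}\label{lem:main}
Let $\ell=n+O(1)$, and let $\sigma>0$ be independent of $n$.  Suppose that the
random step $x\to x'$ of a card has the following properties, for some choice
of the real numbers $\xi$ in \eqref{eq:xi} and some real function $g$ on the
positions.
\begin{enumerate}
\item[(a)] If $x$ is inner then $\xi=0$.  If $x$ is an end then $\xi=O(1)$,
$\E[\xi]=0$, and $\E[\xi^2]=\sigma^2$.
\item[(b)] The mean of $g(x')-g(x)$ is $-1$ if $x$ is inner, and $n/2-1$ if
$x$ is an end.
\item[(c)] We have $g=O(n^2)$ everywhere and $g=O(n)$ at the ends, and
$g(x')-g(x)=O(n)$ for every possible step.
\end{enumerate}
Then there is a constant $K$ such that for all large $n$ and all $b\geq0$,
$$ d(t)\geq1-Ke^{-b}\qquad\text{whenever}\qquad
   t\leq\frac{n^3(\log n-b)}{8\pi^2\sigma^2}. $$
\end{lemma}

Sections~\ref{sec:rudvalis}--\ref{sec:symmetrized} check the hypotheses with
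$\sigma^2=1$, $1/4$, and $1/8$, which proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Put $\gamma=4\pi^2\sigma^2/n^3$ and $\lambda=1-\gamma$, with $n$ large enough
that $\gamma\leq1/2$ and $n^\gamma\leq2$.  For now let $X_0$ have any
distribution, and write $\E_t$ for expectation given the history up to time
$t$.  Define
$$ \Psi_t=\sum_{c=1}^n\bigl[1+\gamma g(X_t(c))\bigr]u_t(c). $$
By (c), $\Psi_t=S_t+O(1)$.

If card $c$ steps from $x$ to $x'$, and $\zeta=e^{2\pi i\xi/\ell}$, then its
term in $\Psi_t$ changes by $u_t(c)$ times
\begin{equation}\label{eq:step}
 (\zeta-1)+\gamma\bigl[g(x')-g(x)\bigr]+\gamma g(x')(\zeta-1).
\end{equation}
For an inner card $\zeta=1$, so \eqref{eq:step} is $O(n^{-2})$ and has mean
$-\gamma$.  For the two end cards, the three terms are $O(n^{-1})$,
$O(n^{-2})$, and $O(n^{-3})$.  By (a) and Taylor's theorem the first has mean
$-2\pi^2\sigma^2/\ell^2+O(n^{-3})=-\gamma n/2+O(n^{-3})$, and by (b) the
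second has mean $\gamma n/2-\gamma$.  So for these two cards \eqref{eq:step}
has mean $-\gamma+O(n^{-3})$.  Summing over the cards gives
$\Psi_{t+1}-\Psi_t=O(n^{-1})$ and
$$ \E_t[\Psi_{t+1}]=\Psi_t-\gamma S_t+O(n^{-3})=\lambda\Psi_t+O(n^{-3}). $$

Thus $\Psi_{t+1}=\lambda\Psi_t+D_{t+1}+O(n^{-3})$, where the martingale
differences $D_{t+1}=\Psi_{t+1}-\E_t[\Psi_{t+1}]$ are $O(n^{-1})$.  Iterating,
and using $\sum_{s\geq0}\lambda^s=1/\gamma=O(n^3)$, we get
$$ \Psi_t=\lambda^t\Psi_0+\sum_{s=1}^t\lambda^{t-s}D_s+O(1). $$
Martingale differences are orthogonal, so the sum has mean square
$O(n^{-2}/\gamma)=O(n)$.  Hence there is a constant $C$ with
\begin{equation}\label{eq:main}
 \E\bigl[|S_t-\lambda^tS_0|^2\bigr]\leq Cn\qquad\text{for all }t.
\end{equation}

We use \eqref{eq:main} twice.  If $X_0$ is uniform then so is every $X_t$, and
letting $t\to\infty$ shows that $\E_\mu[f^2]\leq Cn$.  If the deck starts in
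order, then $\E[(f(X_t)-n\lambda^t)^2]\leq Cn$.  So for
$A=\{f\geq n\lambda^t/2\}$, Markov's inequality bounds both $\mu(A)$ and
$\Pr[X_t\notin A]$ by $4C/(n\lambda^{2t})$, and
$$ d(t)\geq1-\frac{8C}{n\lambda^{2t}}. $$
The assumption on $t$ reads $2\gamma t\leq\log n-b$.  As
$\lambda\geq e^{-\gamma-\gamma^2}$, it gives
$n\lambda^{2t}\geq e^bn^{-\gamma}\geq e^b/2$, so we may take $K=16C$.
\end{proof}

\section{The Rudvalis Shuffle}\label{sec:rudvalis}

Take $\ell=n$ and $a=1$, so that positions $n-1$, $n$, $1$ lie at the points
$-1$, $1$, $1$ of the circle.  Inner cards have $\xi=0$, and at the ends
\eqref{eq:xi} gives these values of $(x',\xi)$:
$$\begin{array}{c|cc}
     & \text{shift-left} & \text{swap \& shift-left}\\ \hline
 x=1 & (n,\,+1)   & (n-1,\,-1)\\
 x=n & (n-1,\,-1) & (n,\,+1)
\end{array}$$
So (a) holds with $\sigma^2=1$.  Let $g(x)=x$ for $x<n$ and $g(n)=1$, which
satisfies (c).  From an inner position $g$ drops by $1$.  From either end its
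mean change is $\frac12[(n-1)+1]-1=n/2-1$.  This is (b).

\section{The Shift-or-Swap Shuffle}\label{sec:shift-or-swap}

Take $\ell=n$ and $a=\frac12$, so that positions $n-1$, $n$, $1$ lie at $-1$,
$\frac12$, $1$.  Again inner cards have $\xi=0$, and the table is
$$\begin{array}{c|cc}
     & \text{shift-left} & \text{swap}\\ \hline
 x=1 & (n,\,+\frac12)   & (n,\,-\frac12)\\
 x=n & (n-1,\,-\frac12) & (1,\,+\frac12)
\end{array}$$
So (a) holds with $\sigma^2=1/4$.  Let $g(x)=2x$ for $x<n$ and $g(n)=n/2+1$,
which satisfies (c).  From an inner position $g$ drops by $2$ with probability
$1/2$, and otherwise does not change.  From the top it changes by
$g(n)-2=n/2-1$, and from the bottom its mean change is
$\frac12[2(n-1)+2]-g(n)=n/2-1$.  This is (b).

\section{The Symmetrized Rudvalis Shuffle}\label{sec:symmetrized}

Take $\ell=n-\frac12$ and $a=\frac12$, so that positions $n-1$, $n$, $1$ lie
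at $-\frac12$, $\frac12$, $1$.  Inner cards have $\xi=0$ because
$a\equiv n\pmod\ell$, and the table is
$$\begin{array}{c|cccc}
     & \text{shift-left} & \text{shift-right} & \text{swap} & \text{hold}\\
 \hline
 x=1 & (n,\,+\frac12) & (2,\,0)        & (n,\,-\frac12) & (1,\,0)\\
 x=n & (n-1,\,0)      & (1,\,-\frac12) & (1,\,+\frac12) & (n,\,0)
\end{array}$$
So (a) holds with $\sigma^2=1/8$.  Let $g(x)=2(x-1)(n-x)$.  It vanishes at the
ends, and $g(x+1)-g(x)=2(n-2x)$, so (c) holds.  From an inner position its
mean change is $\frac14[g(x+1)-2g(x)+g(x-1)]=-1$.  From either end it rises to
$g(2)=g(n-1)=2(n-2)$ with probability $1/4$ and otherwise stays $0$, for a
mean change of $n/2-1$.  This is (b), and Theorem~\ref{thm:main} is proved.

\section{Remarks}

The parameters need not be guessed.  Requiring $\E[\xi]=0$ at the two ends
gives two linear equations for $a$ and $\ell$, and (b) is a Poisson equation
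for the walk of one card, which determines $g$ up to an additive constant.
The resulting $\Psi$ plays the part of Wilson's exact eigenvector.

\citet{wilson:rudvalis} also treats the Rudvalis shuffle in which swap \&
shift-left has a fixed probability $p\in(0,1)$.  The calculation of
Section~\ref{sec:rudvalis} covers this case on setting $a=p/(1-p)$ and
$g(n)=n-1-(n/2-1)/(1-p)$.  The values of $\xi$ in the shift-left column become
$\pm a$, so $\sigma^2=p/(1-p)$, and Lemma~\ref{lem:main} returns his constant
$(1-p)/(8\pi^2p)$.

For the Rudvalis shuffle, \citet{jiang} shows that the mixing time is
$n^3\log n/(8\pi^2)+O(n^3)$, so in that case Theorem~\ref{thm:main} is sharp
up to $O(n^3)$ steps.  Our argument says nothing about matching upper bounds
for the two variants.

\end{document}
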